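# Sharp bounds and the entropic index for degree distributions of small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hasegawa found that a fitted $Q$-Gaussian reproduces the central part of the degree distribution of Watts-Strogatz networks to about $10^{-2}$, and he described the tails with further fitted parameters. We replace these fits by proved estimates, using the maximum-entropy method (MEM), stochastic dynamics and hidden-variable distributions (HVD). Let $\mu$ be the mean degree and $\sigma^2$ the variance. MEM yields a closed formula without adjustable parameters whose *relative* error is $O(\sigma^{-2})$, uniformly over *all* degrees and rewiring probabilities. It rests on a sharp inequality: a sum of independent Bernoulli variables with integer mean and variance $v$ equals its mean with probability at least $v^ve^{-v}/\Gamma(v+1)$. We derive the multiplicative noise from the rewiring rule and identify the asymptotically best HVD. The smallest error attainable by any $Q$-Gaussian is of exact order $\mu^{-1}+\sigma^{-5}$, and the entropic index is calculated at the peak and in the tail. A relative error bound carries the formula over to finite networks without loops or double edges.

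## 1. INTRODUCTION

Nonextensive statistics [1] describes non-Gaussian fluctuations through the function

$$\exp_q(y)=[1+(1-q)y]_+^{1/(1-q)}.\tag{1}$$

Hasegawa [2] applied it to the small-world (SW) networks of Watts and Strogatz [3]. He approximated their degree distribution by the density

$$P_Q(k)\propto\left(\exp_q\left[-\frac{(k-\mu)^2}{(3-q)\sigma^2}\right]\right)^q,\tag{2}$$

which has mean $\mu$ and variance $\sigma^2$. For $N=100$ nodes and $\mu=10$, fitting $q$ gave an absolute accuracy near $10^{-2}$ on 96-99 percent of the probability. The tails required a fitted $k$-dependent index or a fitted noise function. He left open how the noise arises from rewiring, and which HVD describes the network.

We use the standard construction. Each node of a ring owns the $m=\mu/2$ edges to its nearest clockwise neighbors. Every edge is visited once, in a fixed order. With probability $p\in(0,1]$ its free end is moved to a uniformly chosen node that is neither the owner nor adjacent to it. If no such node exists, the edge stays.

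Put $\lambda=mp$ and $x=k-\mu$. For $N\to\infty$, Barrat and Weigt [4] obtained the convolution

$$P_{SW}(k)=\Pr(G-L=x),\qquad G\sim{\rm Poisson}(\lambda),\quad L\sim{\rm Bin}(m,p),\tag{3}$$

where the numbers $G$ and $L$ of gained and lost edges are independent. Its support is $k\ge m$, and its cumulants are

$$\sigma^2=\lambda(2-p),\qquad \kappa_3=\lambda p(3-2p),\qquad \kappa_4=\lambda(2-7p+12p^2-6p^3).\tag{4}$$

Later work has treated a time-dependent variant [5], the local limit at fixed $\mu$ with multiple edges allowed [6], and a coupling that determines the spectrum for growing $\mu$ [7]. These results do not give relative error bounds for the degree probabilities of the finite network.

Sums such as Eq. (3) are classically treated by exponential tilting and the saddle-point method [8-10]. This reduces the problem to the probability that a Bernoulli sum with integer mean $n$ and variance $v$ equals $n$. The sharp upper bound $e^{-v}I_0(v)$ is known [11], where $I_j$ denotes the modified Bessel function. Two lower bounds are in use:

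(i) The bound $n^ne^{-n}/n!$ follows from Hoeffding's theorem [12] and appears in Gurvits's coefficient inequalities [13]. It has the wrong order when $v\ll n$.

(ii) The bound $(1+12v)^{-1/2}$ [14] has the right order, but is too small by a factor tending to $\sqrt{\pi/6}$.

We prove that $n$ may be replaced by $v$ in (i). To our knowledge this inequality is new. It gives the closed formula of Sec. 2, which is our main result. Sections 3 and 4 answer the questions about noise and hidden variables. Section 5 determines the limits of the $Q$-Gaussian and treats finite $N$. The tail index is discussed in Sec. 6, and Sec. 7 concludes.

The distributions used below are $P_N$ (a given node of the finite network), $P_{SW}$ (the limit), $P_\pm$ (our bounds), $P_S$ (Skellam) and $P_Q$. Constants $C$, $c$ and those in $O(\cdot)$ are absolute unless stated otherwise. The sign $\asymp$ means that the ratio lies between two positive constants.

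## 2. Maximum-entropy method

### 2.1 Entropy of the rewiring variables

We apply MEM to the pair $(G,L)$. Maximizing its entropy relative to the law in Eq. (3), under the constraint $\langle G-L\rangle=x$, multiplies that law by a weight proportional to $z^{G-L}$. The variables remain independent Poisson and binomial variables, with means

$$g=\lambda z,\qquad \ell=\frac{\lambda}{p+(1-p)z}.\tag{5}$$

For $k>m$ the constraint $g=\ell+x$ fixes $z>0$ uniquely. It reads

$$(1-p)\ell^2+[(1-p)x+p\lambda]\ell-\lambda^2=0,\tag{6}$$

so that

$$\ell=\frac{2\lambda^2}{\Delta+(1-p)x+p\lambda},\qquad \Delta=\sqrt{[(1-p)x+p\lambda]^2+4(1-p)\lambda^2}.\tag{7}$$

Under the weighted law, $S=G+m-L$ has the integer mean $k-m$. Removing the weight gives the identity

$$P_{SW}(k)=E(k)\,{\Pr}_z(S=k-m),\tag{8}$$

where $E(k)$ and the variance $v$ of $S$ are

$$E(k)=e^{g-\lambda}\left(\frac{\lambda}{\ell}\right)^m\left(\frac{\lambda}{g}\right)^{k-m},\qquad v=g+\ell\left(1-\frac{\ell}{m}\right).\tag{9}$$

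At $k=m$ we have $\ell=m$ and $g=v=0$, and we read $E(m)=e^{-\lambda}p^m=P_{SW}(m)$.

### 2.2 A sharp inequality for the prefactor

Define

$$W_-(v)=\frac{v^ve^{-v}}{\Gamma(v+1)},\qquad W_+(v)=e^{-v}I_0(v),\qquad W_\pm(0)=1.\tag{10}$$

Let $S$ be any finite sum of independent Bernoulli variables with parameters $b_j\in(0,1)$ and integer mean $n$. Write $v_j=b_j(1-b_j)$, $v=\sum_jv_j$ and $\chi(t)=\langle e^{it(S-n)}\rangle$. Since $|1-b_j+b_je^{it}|^2=1-2v_j(1-\cos t)$,

$$|\chi(t)|\le e^{-v(1-\cos t)}.\tag{11}$$

Fourier inversion gives $\Pr(S=n)\le W_+(v)$, as in Ref. [11].

For the lower bound we compare the steepest-descent path of $S$ with that of a Poisson variable. For $w=s+i\theta$ with $0<\theta<\pi$, put

$$F(w)=\sum_j[\ln(1-b_j+b_je^w)-b_jw],\qquad \zeta=\frac1{1-e^w},$$

with principal logarithms. Direct calculation gives

$$F'=\sum_j\frac{v_j}{b_j-\zeta},\qquad {\rm Im}\,F'={\rm Im}\,\zeta\sum_j\frac{v_j}{|b_j-\zeta|^2},\qquad {\rm Im}\,\zeta=\frac{\sin\theta}{2(\cosh s-\cos\theta)}>0.\tag{12}$$

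*Location of the path.* By Eq. (12), the imaginary part of each term of $F$ increases strictly with $s$. That of the $j$th term vanishes when $b_je^s\sin((1-b_j)\theta)=(1-b_j)\sin(b_j\theta)$, that is, at

$$s_j(\theta)=\ln\frac{{\rm sinc}(b_j\theta)}{{\rm sinc}((1-b_j)\theta)},\qquad {\rm sinc}\,\theta=\frac{\sin\theta}{\theta}.$$

Hence ${\rm Im}\,F=0$ has a unique solution $s(\theta)$, lying between the smallest and the largest $s_j(\theta)$. It is smooth and bounded on $(0,\pi)$. Because sinc decreases on $[0,\pi]$,

$$|s(\theta)|\le\ln\frac{\theta}{\sin\theta}.\tag{13}$$

*Integral along the path.* The function $\Phi(\theta)=-F(s(\theta)+i\theta)$ is real, and $\Phi(0+)=0$. A primitive of $e^F$ is

$$\Psi(w)=w\Pr(S=n)+\sum_{j\ne0}\Pr(S=n+j)\,\frac{e^{jw}}{j}.$$

Its imaginary part is $0$ on the line $\theta=0$ and $\pi\Pr(S=n)$ on the line $\theta=\pi$. Along the path, $d\,{\rm Im}\,\Psi=e^{-\Phi}d\theta$. Therefore

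$$\Pr(S=n)=\frac1\pi\int_0^\pi e^{-\Phi(\theta)}d\theta.\tag{14}$$

*Comparison.* Differentiating $\Phi$ gives $s'+i=-\Phi'/F'$. The imaginary part of this equation is $\Phi'=|F'|^2/{\rm Im}\,F'$. The Cauchy-Schwarz inequality gives $|F'|^2\le v\sum_jv_j|b_j-\zeta|^{-2}$. With Eqs. (12) and (13) we obtain

$$\Phi'\le\frac{v}{{\rm Im}\,\zeta}\le v\left(\frac{\theta}{\sin^2\theta}+\frac1\theta-2\cot\theta\right)=v\,\Phi_0',\tag{15}$$

where $\Phi_0=1-\theta\cot\theta+\ln(\theta/\sin\theta)$ and $\Phi_0(0+)=0$. Thus $\Phi\le v\Phi_0$.

Finally, take Hankel's integral $1/\Gamma(v+1)=(2\pi i)^{-1}\int e^tt^{-v-1}dt$ along $t=v\theta e^{i\theta}/\sin\theta$, $|\theta|<\pi$. This gives the known representation [15]

$$W_-(v)=\frac1\pi\int_0^\pi e^{-v\Phi_0(\theta)}d\theta\qquad(v>0).\tag{16}$$

Equations (14) and (16) yield $\Pr(S=n)\ge W_-(v)$. A Poisson summand is a limit of binomial summands with the same mean, so we have proved the following.

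**Theorem 1.** *A finite sum $S$ of independent Bernoulli and Poisson variables, with integer mean $n$ and variance $v$, satisfies*

$$\frac{v^ve^{-v}}{\Gamma(v+1)}\le\Pr(S=n)\le e^{-v}I_0(v).\tag{17}$$

The lower bound is an equality for Poisson variables. It implies bound (i) of Sec. 1, because $W_-$ decreases and $v\le n$.

### 2.3 Uniform relative accuracy

Binet's form of Stirling's formula gives $W_-(v)=(2\pi v)^{-1/2}e^{-\eta(v)}$, with $0<\eta<1/(12v)$ and $|\eta'|\le1/(12v^2)$. The ratio $W_+/W_-$ is continuous on $[0,\infty)$ and equals $1+5/(24v)+O(v^{-2})$ for large $v$. It is therefore at most $1+C/v$. This suffices except near $k=m$, where $v$ is small.

We need two standard Laplace estimates. By Eq. (12), $v^{-1}\ln\chi(t)$ is analytic and uniformly bounded for $|t|\le1/2$, so each cumulant $\tilde\kappa_j$ of $S$ with $j\ge2$ is $O(v)$. Expand $\chi$ about $e^{-vt^2/2}$, bound the remainder using Eq. (11), and note that odd terms integrate to zero. For $v\ge1/2$ this gives

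$$\sqrt{2\pi v}\,\Pr(S=n)=1+\frac{\tilde\kappa_4}{8v^2}-\frac{5\tilde\kappa_3^2}{24v^3}+O(v^{-2}),\tag{18}$$

$$\sqrt{2\pi v}\int_{-\pi}^{\pi}h(t)\chi(t)\frac{dt}{2\pi}=\frac1v+O(v^{-2}),\tag{19}$$

whenever $h(t)=t^2+h_3t^3+O(t^4)$ on $[-\pi,\pi]$ with $h_3=O(1)$.

Return to Eq. (8), with $n=k-m\ge1$ and $a=1-\ell/m$. If $k\ge\mu$, then $v\ge g\ge\lambda$. If $k<\mu$ and $a\ge1/4$, then $v\ge a\ell\ge\lambda/4$. In both cases $v\ge\sigma^2/8$.

If $a<1/4$, we interpolate through

$$S_r={\rm Poisson}(n-mr)+{\rm Bin}(m,r),\qquad 0\le r\le a.$$

This sum has mean $n$ and variance $v_r=n-mr^2\ge3n/4$, and $S_a=S$. With $\omega=e^{it}-1$,

$$\partial_r\chi_r=mr\,h\,\chi_r,\qquad h=-\frac{\omega^2}{1+r\omega}.$$

Equations (17)-(19) show that the leading terms cancel in

$$\frac{d}{dr}\ln\left[\sqrt{v_r}\Pr(S_r=n)\right]=-\frac{mr}{v_r}+mr\left[\frac1{v_r}+O(v_r^{-2})\right]=O\!\left(\frac{mr}{n^2}\right).\tag{20}$$

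Since $ma\le n$, the integral over $r$ is $O(1/m)$. At $r=0$ the probability is $W_-(n)$. Also $|\eta(v)-\eta(n)|\le ma^2/(12v^2)=O(1/m)$. Hence $\Pr(S=n)/W_-(v)=1+O(1/m)$, and $m\ge\sigma^2$. Together with Eq. (8), this proves the main result.

**Theorem 2.** *Let $P_\pm(k)=E(k)W_\pm(v)$, so that*

$$P_-(k)=e^{g-\lambda-v}\left(\frac{\lambda}{\ell}\right)^m\left(\frac{\lambda}{g}\right)^{k-m}\frac{v^v}{\Gamma(v+1)}.\tag{21}$$

*For every $m\ge1$, $0<p\le1$ and $k\ge m$,*

$$P_-(k)\le P_{SW}(k)\le\min\left\{P_+(k),\ \left(1+\frac{C}{\sigma^2}\right)P_-(k)\right\}.\tag{22}$$

### 2.4 Limiting cases

Both bounds are reached within the SW family. For $p=1$ we have $P_{SW}=P_-$ at every $k$. For $p\to0$ with $\sigma$ fixed, $P_{SW}(\mu)\to e^{-\sigma^2}I_0(\sigma^2)=P_+(\mu)$. No prefactor depending only on $v$ can therefore have uniform relative error $o(\sigma^{-2})$.

The cases in Sec. 2.3 also show that $v\ge\min(\lambda,k-m)/4$. Using Eq. (18) as the prefactor thus reduces the relative error to $O(\sigma^{-4})$ on $k\ge m+\lambda$, for large $\sigma$.

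## 3. Stochastic dynamics approach

### 3.1 Formulation

Following Ref. [16], Hasegawa postulated a linear drift and a state-dependent noise intensity. His intensity is quadratic in $x$, and it is cut off by hand in the tails.

Both quantities can be derived by redrawing the outcome of each edge at unit rate. Such resampling is a standard device of Stein's method, and related master equations appear in Refs. [5,17]. For $N\to\infty$ the transitions are

$$L\to L+1:\ p(m-L),\qquad L\to L-1:\ (1-p)L,\qquad G\to G+1:\ \lambda,\qquad G\to G-1:\ G.\tag{23}$$

They leave the law in Eq. (3) stationary. The degree rises at rate $\lambda+(1-p)L$ and falls at rate $\lambda+(1-p)L+x$. The drift is therefore exactly $-x$. The noise intensity, defined as half the mean squared displacement per unit time, is

$$D(k)=\lambda+\frac x2+(1-p)\langle L\rangle_k,\tag{24}$$

where $\langle\cdot\rangle_k$ is the average conditional on degree $k$.

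The stationary fluxes between $k$ and $k+1$ balance. Hence the birth-death process with rates $D(k)\mp x/2$ has $P_{SW}$ as its exact stationary law. The same balance, started from a zero death rate at $k=m$, shows that no other intensity does so with drift $-x$.

### 3.2 The multiplicative noise

Let $p<1$ and $\beta=p\lambda/(1-p)$. The conditional probabilities $w_j$ of $L=j$ obey $(j+1)(j+1+x)w_{j+1}=\beta(m-j)w_j$. Summation gives

$$\langle L(L+x)\rangle_k=\beta\,(m-\langle L\rangle_k).\tag{25}$$

For $x\ge0$, the ratio $\rho(j)=(j+1)w_{j+1}/w_j$ decreases in $j$. Chebyshev's covariance inequality gives

$$\langle L(L-1)\rangle_k=\langle L\rho(L)\rangle_k\le\langle L\rangle_k\langle\rho(L)\rangle_k=\langle L\rangle_k^2.$$

The conditional variance $V$ is thus at most $\langle L\rangle_k$. For $x<0$, the same argument applied to $G=L+x$ gives $V\le\langle G\rangle_k\le\langle L\rangle_k$.

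By Eq. (6), $\ell$ is the positive root of $f(y)=y(y+x)-\beta(m-y)$. Equation (25) gives $f(\langle L\rangle_k)=-V\le0$, whereas

$$f(\langle L\rangle_k+1)=-V+\langle L\rangle_k+\langle G\rangle_k+1+\beta>0.$$

Hence $\ell-1<\langle L\rangle_k\le\ell$. We substitute this into Eq. (24), where the case $p=1$ is immediate.

**Theorem 3.** *For all $m$, $p$ and $k\ge m$,*

$$0\le\frac{\sigma^2+px+\Delta}{2}-D(k)\le1-p.\tag{26}$$

For $p\to0$ with $\sigma$ fixed, the explicit term becomes $(\sigma^2+\sqrt{\sigma^4+x^2})/2$. This is approximately $\sigma^2+x^2/(4\sigma^2)$ for $|x|\ll\sigma^2$, which accounts for the quadratic noise of Ref. [2]. For every $p$, however, $D(k)\sim x/2$ as $x\to\infty$. Rewiring produces a crossover to linear growth, with no cutoff.

## 4. Hidden-variable distribution approach

### 4.1 Expansion about the symmetric limit

For $p\to0$ with $\sigma$ fixed, Eq. (3) becomes the Skellam law

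$$P_S(k)=e^{-\sigma^2}I_{|x|}(\sigma^2),\qquad \chi_S(t)=e^{-\sigma^2(1-\cos t)}.\tag{27}$$

Let $\sigma\ge1$, and put

$$u=x/\sigma,\qquad \epsilon=\sigma^{-2},\qquad \gamma=\kappa_3/\sigma^3\asymp p/\sigma.$$

Let $\phi$ be the standard normal density, and let $H_j$ be its monic Hermite polynomials. We use two norms over all integers $k$: $\|f\|_\infty=\sup_k|f(u)|$ and $\|f\|_2^2=\sigma^{-1}\sum_kf(u)^2$.

Let $\chi$ now be the characteristic function of $G-L$, and put $\omega=e^{-it}-1$. For $|t|\le\pi$ and $|p\omega|\le1/2$,

$$\ln(\chi/\chi_S)=m[\ln(1+p\omega)-p\omega]-\lambda p(1-\cos t)=\frac{\kappa_3(it)^3}{6}+O(p\sigma^2t^4).$$

The real part is nonpositive by Eq. (11), so

$$\chi=\chi_S\left[1+\frac{\kappa_3(it)^3}{6}+O(p\sigma^2t^4+p^2\sigma^4t^6)\right].\tag{28}$$

If $|p\omega|>1/2$, then $p>1/4$ and $|t|>1/2$, and Eq. (28) follows directly from Eq. (11). With $\tau=\sigma t$ and $|t|\le\pi$, we also have

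$$\chi_S=e^{-\tau^2/2}\left[1+\frac{\epsilon\tau^4}{24}+\epsilon^2\left(\frac{\tau^8}{1152}-\frac{\tau^6}{720}\right)\right]+O(\epsilon^3e^{-c\tau^2}).$$

By Poisson summation, the sequence $\phi(u)H_j(u)/\sigma$ has the Fourier series $(i\tau)^je^{-\tau^2/2}+O(e^{-\sigma^2})$ on $|t|\le\pi$, for each fixed $j$. Fourier inversion and Parseval's identity therefore give, in both norms,

$$\sigma(P_{SW}-P_S)=\frac\gamma6\,\phi H_3+O(\gamma/\sigma),\tag{29}$$

$$\sigma P_S=\phi\left[1+\frac{\epsilon H_4}{24}+\epsilon^2\left(\frac{H_6}{720}+\frac{H_8}{1152}\right)\right]+O(\epsilon^3).\tag{30}$$

### 4.2 The best superposition of Gaussians

Extending Ref. [18], Hasegawa considered superpositions

$$P_\Pi(k)=\int\sigma'^{-1}\phi(x/\sigma')\,\Pi(d\sigma').$$

We allow any positive measure $\Pi$. No such superposition equals $P_{SW}$, because $P_\Pi$ is even in $x$ while $\kappa_3>0$.

Hartman and Watson [19] proved that for every $r>0$ there is a probability measure $\nu_r$ on $(0,\infty)$ with

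$$\frac{I_{|j|}(r)}{I_0(r)}=\int_0^\infty e^{-j^2t/2}\,\nu_r(dt)\qquad\text{for all integers }j.\tag{31}$$

Thus $P_S=P_\Pi$ exactly, where $\Pi$ is the image under $\sigma'=t^{-1/2}$ of the measure $\sqrt{2\pi/t}\,W_+(\sigma^2)\,\nu_{\sigma^2}(dt)$.

The error of any even function is at least the supremum of the odd part of $P_{SW}$. By Eq. (29), $P_S$ attains this bound asymptotically.

**Theorem 4.** *As $\sigma\to\infty$, uniformly in $p$,*

$$\inf_\Pi\sup_k|P_{SW}(k)-P_\Pi(k)|=(1+o(1))\,\frac{3-2p}{3\mu(2-p)^2}\,\max_u|\phi(u)H_3(u)|.\tag{32}$$

*The Hartman-Watson superposition attains this error.*

## 5. Analysis of degree distributions in SW networks

### 5.1 The best accuracy of a $Q$-Gaussian

We leave the amplitude, center, width and index free. Every such $Q$-Gaussian, in ordinary or escort form, is $Q(k)=R_\alpha(u)/\sigma$ with

$$R_\alpha(u)=\frac{e^{\alpha_0}}{\sqrt{2\pi}}\,(1+dy)_+^{-1/d},\qquad y=\frac{(1+\alpha_2)(u-\alpha_1)^2}{2}.\tag{33}$$

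Here $\alpha=(\alpha_0,\alpha_1,\alpha_2,d)$, $\alpha_2>-1$ and $R_0=\phi$.

Near $\alpha=0$, the derivatives in $\alpha$ up to third order are bounded by $C/(1+u^2)$. To see this, write $(1+dy)^{-1/d}=\exp[-\int_0^y dt/(1+d\,t)]$. Differentiation brings down factors bounded by a polynomial in $|u|$ times a fixed power of $\max\{1,(1+dy)^{-1}\}$. The exponent $-1/d$ absorbs these factors when $|d|$ is small.

Taylor expansion in $\alpha$ is thus valid in both norms. The first derivatives at $0$ form a basis of

$$\mathcal V=\phi\cdot{\rm span}\{1,u,u^2,u^4\}.$$

*A reference fit.* Take Eq. (2) with $q=1+\epsilon/3$, and denote its parameters by $\alpha^*$. Then $d=(q-1)/q=\epsilon/3+O(\epsilon^2)$. We use the series $-d^{-1}\ln(1+dy)=-y+dy^2/2-d^2y^3/3+\cdots$. The normalization and the variance fix the first-order term, and we find

$$\sigma P_Q=\phi\left[1+\frac{\epsilon H_4}{24}+\epsilon^2\left(\frac{H_4^2}{1152}-\frac{u^6}{216}\right)\right]+\epsilon^2f_1+O(\epsilon^3),\tag{34}$$

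with a fixed $f_1\in\mathcal V$. The even polynomial $H_8-H_4^2$ has leading term $-16u^6$, and $\frac1{720}-\frac1{72}+\frac1{216}=-\frac{17}{2160}$. With $\delta=\gamma+\epsilon^2$, Eqs. (29), (30) and (34) give

$$\sigma(P_{SW}-P_Q)=T+\epsilon^2f_2+o(\delta),\qquad T=\phi\left(\frac{\gamma u^3}{6}-\frac{17\epsilon^2u^6}{2160}\right),\tag{35}$$

where $f_2\in\mathcal V$ is fixed.

*Competing fits.* Consider any sequence with $\sigma\to\infty$ and $\|\sigma P_{SW}-R_\alpha\|=O(\delta)$ in either norm. Then $\|R_\alpha-\phi\|\to0$. The function $R_\alpha$ is monotone on each side of its center, and the lattice spacing tends to zero. Hence $\alpha_1\to0$, and $R_\alpha\to\phi$ locally uniformly on $u\ne0$.

The function $Y\mapsto\ln R_\alpha(\alpha_1+\sqrt{2Y})$ is convex or concave, so its derivative also converges, to $-1$. This says that $(1+\alpha_2)^{-1}+dY\to1$ for every $Y>0$. It follows that $\alpha_2\to0$ and $d\to0$, and then that $\alpha_0\to0$.

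Consequently $R_\alpha-R_{\alpha^*}$ equals an element of $\mathcal V$ of norm $\asymp|\alpha-\alpha^*|$, up to $o(|\alpha-\alpha^*|)$. This forces $|\alpha-\alpha^*|=O(\delta)$. Conversely, every element of $\mathcal V$ of size $O(\delta)$ is realized in this way, up to $o(\delta)$. On a fixed finite-dimensional space of polynomials times $\phi$, the lattice norms converge to the continuum norms. Therefore

$$\inf_\alpha\|\sigma P_{SW}-R_\alpha\|={\rm dist}(T,\mathcal V)+o(\delta),\tag{36}$$

with the distance taken in $L^\infty$ or $L^2$.

Since $\phi u^3$ and $\phi u^6$ are independent modulo $\mathcal V$, this distance is $\asymp\delta$. In $L^2$ it can be evaluated exactly. The monic orthogonal polynomials for the weight $e^{-u^2}/\sqrt\pi$ have squared norms $j!/2^j$, and only $j=3$ and $j=6$ contribute. Noting that $\gamma/\sigma\asymp1/\mu$, we obtain the following.

**Theorem 5.** *As $\sigma\to\infty$, uniformly in $p$,*

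$$\inf_Q\sup_k|P_{SW}(k)-Q(k)|\asymp\frac1\mu+\frac1{\sigma^5},\tag{37}$$

$$\inf_Q\frac{\sum_k[P_{SW}(k)-Q(k)]^2}{\sum_kP_{SW}(k)^2}=(1+o(1))\left(\frac{\gamma^2}{48}+\frac{289}{414720\,\sigma^8}\right).\tag{38}$$

*Both orders are attained by Eq. (2) with $q=1+1/(3\sigma^2)$.*

For ordinary Gaussians the same proof applies, with $u^4$ removed from $\mathcal V$ and $T=\phi(\gamma u^3/6+\epsilon u^4/24)$. The bracket in Eq. (38) becomes $\gamma^2/48+1/(384\sigma^4)$. Freeing $q$ therefore improves the order of the error precisely when $p\sigma\to0$, that is, when $\mu p^3\to0$.

### 5.2 The entropic index

In Ref. [2], $q$ was chosen to match the height of the peak. To first order, $\sqrt{2\pi}\,\sigma P_Q(\mu)=1+3(q-1)/8+O((q-1)^2)$. We compare this with Eq. (18) at $k=\mu$, where the cumulants are those of Eq. (4). For large $\sigma$, the unique solution of $P_Q(\mu)=P_{SW}(\mu)$ near $q=1$ is

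$$q=1+\frac{2\,(6-24p+24p^2-6p^3-p^4)}{9(2-p)^2\sigma^2}+O(\sigma^{-4}).\tag{39}$$

The polynomial is convex on $[0,1]$ and changes sign once, at $p\approx0.38$. Evaluating Eq. (39) without its remainder at $\mu=10$ gives:

| $p$ | 0.1 | 0.2 | 0.4 | 0.6 | 0.8 | 1.0 |
|---|---|---|---|---|---|---|
| Eq. (39) | 1.25 | 1.08 | 1.00 | 0.97 | 0.96 | 0.96 |
| Fits in Ref. [2] | 1.35 | 1.20 | 1.0 | 1.0 | 1.0 | 0.95 |

The comparison is only indicative, since $\sigma$ and $N$ are small there. It reproduces the approach to $q=1$ near $p=0.4$ and the value below unity at $p=1$.

### 5.3 Finite networks

In the finite network, the exclusion of double edges makes the rewirings dependent. Fix a node $i$ and a degree $k\ge m$. Assume that $\varepsilon_N=k^2\ln N/N$ is below a small absolute constant.

*Large degrees.* Put $M=\lceil15k\ln N\rceil$. Call a history *good* as long as no node has received $M$ rewired ends. In a good history all degrees are at most $2m+M$. Each step then has $N-O(M)\ge N/2+1$ admissible targets.

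A given node thus receives an end with conditional probability at most $2p/N$ per step. A union bound gives

$$\Pr(\text{not good})\le N\binom{Nm}{M}\left(\frac{2p}{N}\right)^M\le N(p/e)^M.\tag{40}$$

The term $L=m$ in Eq. (3) shows that $P_{SW}(k)\ge[p/(ek)]^k$. Hence the probability in Eq. (40) is at most $P_{SW}(k)/N$.

*Decomposition.* Let $\xi_t=1$ if the free end of the $t$th edge finishes at $i$, and $\xi_t=0$ otherwise. The degree of $i$ is $m+\sum_t\xi_t$. Let $\pi_t$ be the conditional probability of $\xi_t=1$ given the past. Let $B$ be the set of the $m$ edges whose free ends start at $i$. In a good history there are three cases:

- If $t\in B$, then $\pi_t=1-p$.
- If $t\notin B$ and the owner equals $i$ or is adjacent to it, then $\pi_t=0$. We call such a step *blocked*.
- Otherwise, $\pi_t=(p/N)[1+O(M/N)]$.

Fix a set $A$ of $k-m$ steps, and put $r=|B\setminus A|$ and $j=|A\setminus B|$. Define the *steered* process by drawing each step conditionally on $\xi_t=1_A(t)$, and stopping if this is impossible. A history with $\xi=1_A$ has original probability equal to its steered probability times $\prod_{t\in A}\pi_t\prod_{t\notin A}(1-\pi_t)$.

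In such a history, at most $1+3m+j\le4k$ nodes are ever equal or adjacent to $i$. So at most $4km$ steps are blocked. If the history is good and no step of $A$ is blocked, the product is $w_A[1+O(\varepsilon_N)]$, where

$$w_A=(1-p)^{m-r}p^r(p/N)^je^{-\lambda}.$$

There are $\binom mr\binom{Nm-m}{j}$ sets with given $r$ and $j$, and $j-r=x$. Hence

$$\sum_Aw_A=P_{SW}(k)\,[1+O(k^2/N)].\tag{41}$$

Together with Eq. (40), this gives $P_N(k)\le P_{SW}(k)[1+O(\varepsilon_N)]$.

*Lower bound.* We keep the sets with $w_A>0$ for which the edges of $A\setminus B$ have distinct owners, none equal or initially adjacent to $i$. For each $(r,j)$, this discards a fraction $O(k^2/N)$ of the weight.

While the steered history is good, each step moves an end to a specified node other than $i$ with probability at most $2/N$. Node $i$ itself receives only $j<M$ ends. The argument for Eq. (40) shows that goodness fails with probability at most $Ne^{-M}\le1/N$.

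A step of $A$ can be blocked only if one of the $m$ edges owned by $i$ has moved to one of the $j$ specified owners. While the history is good, this has probability at most $2mj/N$. The steered process is therefore good and completed with probability $1-O(k^2/N)$. Summing over $A$ gives the matching lower bound.

**Theorem 6.** *For every node, every visiting order, $0<p\le1$ and $m\le k\le c\sqrt{N/\ln N}$,*

$$P_N(k)=P_{SW}(k)\left[1+O\!\left(\frac{k^2\ln N}{N}\right)\right]=P_-(k)\left[1+O\!\left(\frac1{\sigma^2}+\frac{k^2\ln N}{N}\right)\right].\tag{42}$$

The mass of $P_{SW}$ above $4\mu$ is at most $\Pr(G\ge6m)\le e^{-\mu}$. Applying Eq. (42) up to $k=4\mu$ gives $\sum_k|P_N-P_{SW}|=O(\mu^2\ln N/N+e^{-\mu})$. Equations (32) and (37) therefore also hold for $P_N$ when $\mu^3\ln N=o(N)$.

## 6. Discussions

We now determine the $k$-dependent index in the tail. Fix $\mu$ and $p$; constants in this argument may depend on them. Let $q_k=1+\vartheta\in(1,2]$ be an index for which Eq. (2) reproduces the ratio $P_{SW}(k)/P_{SW}(\mu)$. By Theorem 2, as $x\to\infty$ this condition reads

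$$\frac{1+\vartheta}{\vartheta}\ln\left(1+\frac{\vartheta u^2}{2-\vartheta}\right)=\ln\frac{P_{SW}(\mu)}{P_{SW}(k)}=(1+o(1))\,x\ln x.\tag{43}$$

The left side tends to $u^2/2$ as $\vartheta\to0$ and equals $2\ln(1+u^2)$ at $\vartheta=1$. A solution therefore exists for large $x$.

The left side is at most $2\vartheta^{-1}\ln(1+u^2)$, so every solution has $\vartheta=O(1/x)$. It is also at least $\vartheta^{-1}\ln(1+\vartheta u^2/2)$, which decreases in $\vartheta$. This gives $\vartheta>1/(2x)$ for large $x$. The logarithm on the left of Eq. (43) is then $\ln x+O(1)$, and hence

$$q_k=1+\frac{1+o(1)}{k-\mu}.\tag{44}$$

The coefficient does not depend on $\mu$ or $p$. The index does return to unity, as Hasegawa expected, but only algebraically. The exponential cutoff of Ref. [2] gives a Gaussian tail, whose ratio to the true tail tends to zero.

Theorems 1-3 hold for all parameter values, but the bracket is not always narrow. Its ratio $P_+/P_-=\Gamma(v+1)v^{-v}I_0(v)$ is about $1.27$ at $v=1$ and $1.05$ at $v=5$. For $\sigma\approx1$, a fitted curve can thus be closer at the peak than $P_-$. Theorems 4 and 5 are asymptotic. We have not evaluated the constants in Theorem 6, so it gives no numerical guarantee at $N=100$.

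## 7. Conclusions

The closed formula (21) describes the whole degree distribution of SW networks with relative error $O(\sigma^{-2})$ and no fitted parameter. For large $\sigma$, it remains asymptotically exact in finite networks for degrees $o(\sqrt{N/\ln N})$. The inequality behind it holds for arbitrary Bernoulli sums, and so applies to any network model whose degrees are such sums.

The analysis also determines the range of the nonextensive description.

(i) No $Q$-Gaussian has an error of smaller order than $\mu^{-1}+\sigma^{-5}$. It improves on the order of a Gaussian fit only when $\mu p^3\to0$.

(ii) The entropic index is given by Eq. (39) at the peak and by Eq. (44) in the tail.

(iii) Rewiring generates the noise in Eq. (26), and the asymptotically best distribution of hidden widths is of Hartman-Watson type.

Dense networks, with $\mu$ comparable to $N$, are not covered by these results.
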